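\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\mean}[1]{\left\langle #1\right\rangle}
\newcommand{\gradT}{\langle|\nabla T|^2\rangle}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\dt}{\,\mathrm dt}
\newcommand{\Lloc}{L^2_{\mathrm{loc}}}

\title{Bounds on heat transfer between balanced sources and sinks\\
by splitting the temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A fluid stirred between heat sources and sinks transports heat well when its
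mean thermal dissipation $\gradT$ is small. Song, Fantuzzi and Tobasco bounded
this quantity from above and below by two nonlocal functionals of test
functions. We give a short proof of their theorem. When the two test functions
add up to the temperature, the two functionals add up to twice the
dissipation, apart from a time derivative. Both bounds then come from
expanding one square. The proof uses no Lagrange multipliers, adjoint equation
or heat kernel estimates. It removes one of the two hypotheses on the sources,
along with the growth and boundedness conditions on the test functions. It
also gives the exact error in each bound, from which we deduce sharpness for
unsteady flows.
\end{abstract}

\section{Introduction}

How well can an incompressible flow carry heat from where it is added to where
it is removed? Solving for the temperature is rarely practical, so one looks
for bounds that can be evaluated on a trial function. Lower bounds on the
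dissipation limit what any flow can achieve, and upper bounds certify the
performance of a proposed design.

Such bounds have been derived in two ways. The symmetrization method pairs the
advection-diffusion equation with its adjoint. It comes from homogenization
\cite{AM,FP}, and was developed for wall-to-wall transport by Doering and
Tobasco \cite{DT} and for an internally heated disc by Tobasco \cite{Tob}. The
second method enforces the equation with a Lagrange multiplier. It was applied
to mixing by Shaw, Thiffeault and Doering \cite{STD}, to insulated domains by
Song, Fantuzzi and Tobasco \cite{SFT}, and recently to steady optimal cooling
by Bl\"oss Braga and Fantuzzi \cite{BF}.

Our setting is that of \cite{SFT}. In a bounded Lipschitz domain
$\Omega\subset\mathbb R^d$ with $d\ge2$, the temperature solves
\begin{equation}\label{e:heat}
\begin{cases}
\partial_tT+\uu\cdot\nabla T=\Delta T+f&\text{in }\Omega,\\
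\hat{\boldsymbol n}\cdot\nabla T=0&\text{at }\partial\Omega.
\end{cases}
\end{equation}
The velocity $\uu(\boldsymbol x,t)$ is divergence-free and tangent to the
boundary, and the source $f(\boldsymbol x,t)$ has zero spatial mean. Write
$D=\partial_t+\uu\cdot\nabla$. The main theorem of \cite{SFT} (Theorem~2.1
there), on which its later results rest, states that
\begin{equation}\label{e:main}
\mean{2f\xi-|\nabla\xi|^2-|\nabla\Delta^{-1}D\xi|^2}
\le\gradT\le
\mean{|\nabla\eta|^2+|\nabla\Delta^{-1}(D\eta-f)|^2}
\end{equation}
for all admissible $\xi$ and $\eta$. The proof in \cite{SFT} treats the two
inequalities separately. For each it introduces a multiplier, relaxes $T$ to a
free variable, and solves an Euler--Lagrange equation. To justify the
integrations by parts, it quotes $L^p$--$L^\infty$ heat kernel estimates,
which require an extra hypothesis on $f$.

Section~\ref{s:var} proves \eqref{e:main} from the observation that its two
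halves are reflections of one another. Given either test function, we
\emph{define} the other by
\[
\xi+\eta=T.
\]
The equation for $T$ then expresses both nonlocal terms through the single
function $\Delta^{-1}D\xi$, and the two bounds miss the dissipation by the
same square, with opposite signs. The only analysis needed is the product rule
for $D$, which we prove in a paragraph, and a one-line energy estimate.

The ingredients have precedents. The symmetrization method also writes the
temperature as a sum of two fields, but it obtains one particular splitting
from the adjoint equation and then compares other test functions with it by
convexity. Here the splitting is arbitrary, so neither step is needed. Exact
quadratic remainders go back to Prager and Synge \cite{PS}. For evolution
equations they appear in work on the Brezis--Ekeland principle
\cite{BE,Gho,AKK} and in Repin's error identities \cite{Rep}. Our proof of the
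product rule is the standard renormalization argument \cite{DL}; see
\cite{Zhi,BCC} for square-integrable drifts. What we add is the reflection
between the two bounds, which we have not seen in these works, and the
resulting proof.

Section~\ref{s:app} recovers the kinetic energy and Rayleigh number bounds of
\cite{SFT}, and Section~\ref{s:end} concludes. The proof of \eqref{e:main} is
contained in Section~\ref{s:proof}.

\subsection{Notation}

We write $\|\cdot\|$ for the $L^2(\Omega)$-norm, and $(\cdot,\cdot)$ for the
integral of a product over $\Omega$ or the action of a functional. The space
$H^{-1}$ consists of the bounded functionals on $H^1=H^1(\Omega)$ that vanish
on constants. The Neumann Laplacian, defined by
$(\Delta w,\psi)=-(\nabla w,\nabla\psi)$, maps the mean-free functions in
$H^1$ bijectively onto $H^{-1}$. We set
$\|q\|_{-1}=\|\nabla\Delta^{-1}q\|$. The constant $\lambda_1>0$ is the best
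one in Poincar\'e's inequality $\lambda_1\|w\|^2\le\|\nabla w\|^2$ for
mean-free $w$. A function belongs to $\Lloc(Y)$ if it belongs to
$L^2(0,\tau;Y)$ for every $\tau>0$. Long-time averages are
\[
\mean{w}=\limsup_{\tau\to\infty}\frac1{\tau|\Omega|}\int_0^\tau\!\int_\Omega w .
\]
Throughout, $f\in\Lloc(H^{-1})$ and $\uu\in\Lloc(L^2)$. Incompressibility and
no-penetration mean that, at almost every time,
\begin{equation}\label{e:div}
\int_\Omega\uu\cdot\nabla\psi=0\qquad\text{for all }\psi\in H^1.
\end{equation}

\section{Variational bounds in an insulated domain}\label{s:var}

Section~\ref{s:proof} proves the two bounds and identifies their errors.
Section~\ref{s:sharp} shows that the errors can be made to vanish.

\subsection{Bounds for unsteady flows and sources}\label{s:proof}

For $w\in\Lloc(H^1)$ and $q\in\Lloc(H^{-1})$, we write $Dw=q$ if
\begin{equation}\label{e:weak}
\ddt(w,\psi)+(\uu\cdot\nabla w,\psi)=(q,\psi)
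\qquad\text{for all }\psi\in H^1\cap L^\infty,
\end{equation}
in the sense of distributions in time. It is enough to check this for smooth
or even polynomial $\psi$, since every $\psi\in H^1\cap L^\infty$ is an
$H^1$-limit of uniformly bounded polynomials. Our admissible set is the vector
space
\[
\W=\{w\in\Lloc(H^1):Dw\in\Lloc(H^{-1})\}.
\]
A weak solution of \eqref{e:heat} is a function $T\in\Lloc(H^1)$ with
$DT=\Delta T+f$. In particular, $T$ itself belongs to $\W$.

\begin{theorem}\label{t:main}
Let $T$ be any weak solution of \eqref{e:heat}. The upper bound in
\eqref{e:main} holds for all $\eta\in\W$. The lower bound holds for all
$\xi\in\W$, provided that for some $a\in(0,1)$,
\begin{equation}\label{e:hyp}
\lim_{\tau\to\infty}\frac1\tau\int_0^\tau
e^{-2a\lambda_1(\tau-t)}\|f(t)\|_{-1}^2\dt=0.
\end{equation}
\end{theorem}

\begin{remark}\label{r:compare}
This contains \cite[Theorem~2.1]{SFT}. That theorem assumes \eqref{e:hyp}, an
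additional $L^p$ condition on $f$, and $\langle|\uu|^2\rangle<\infty$. Its
test functions satisfy $\theta\in\Lloc(H^1)$,
$\partial_t\theta\in\Lloc(H^{-1})$, $\theta(t)\in L^\infty$ for a.e.\ $t$, and
$\|\theta(\tau)\|=o(\sqrt\tau)$. For such $\theta$, \eqref{e:div} gives
$(\uu\cdot\nabla\theta,\psi)=-(\theta\uu,\nabla\psi)$, so
$D\theta(t)\in H^{-1}$ for a.e.\ $t$. If
$\int_0^\tau\|D\theta\|_{-1}^2\dt=\infty$ for some $\tau$, then the bounds
produced by $\theta$ are $-\infty$ and $+\infty$, and hold trivially.
Otherwise $\theta\in\W$ and Theorem~\ref{t:main} applies.
\end{remark}

\begin{remark}
Hypothesis \eqref{e:hyp} cannot simply be deleted. Take $\uu=0$, let $\xi$ be
a Neumann eigenfunction with eigenvalue $\lambda_1$, and set $T=b(t)\xi$ and
$f=(b'+\lambda_1b)\xi$. If $b\ge0$ is smooth and square-integrable with
$b(n)=n^2$ for $n\in\mathbb N$, then $\gradT=0$ while the left side of
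\eqref{e:main} is $+\infty$.
\end{remark}

The following product rule is immediate from \eqref{e:div} for smooth
functions.

\begin{lemma}\label{l:prod}
If $v,w\in\W$, then $\ddt(v,w)=(Dv,w)+(Dw,v)$ in the sense of distributions.
\end{lemma}

\begin{proof}
By polarization, we may take $v=w$. Let $q=Dw$,
$\beta(s)=k\tanh(s/k)$ and $B(s)=\int_0^s\beta$, so that $|\beta|\le k$ and
$0<\beta'\le1$. Mollify \eqref{e:weak} in time, denoting this by a subscript
$\epsilon$, and at each time choose $\psi=\beta(w_\epsilon)$:
\[
\ddt\int_\Omega B(w_\epsilon)
=(q_\epsilon,\beta(w_\epsilon))
-\big((\uu\cdot\nabla w)_\epsilon,\beta(w_\epsilon)\big).
\]
Let $\epsilon\to0$. On compact time intervals, $q_\epsilon\to q$ in
$L^2(H^{-1})$ and $(\uu\cdot\nabla w)_\epsilon\to\uu\cdot\nabla w$ in
$L^1(L^1)$, while $\beta(w_\epsilon)\to\beta(w)$ in $L^2(H^1)$ and stays
bounded by $k$. The last term therefore tends to
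$\int_\Omega\uu\cdot\nabla B(w)$, which is zero by \eqref{e:div}. Thus
$\ddt\int_\Omega B(w)=(q,\beta(w))$. As $k\to\infty$, dominated convergence
gives $B(w)\to w^2/2$ in $L^1(L^1)$ and $\beta(w)\to w$ in $L^2(H^1)$, and the
claim follows.
\end{proof}

In particular, $t\mapsto(v,w)$ has a representative that is absolutely
continuous on every $[0,\tau]$. Values at individual times, including $t=0$,
refer to this representative.

\begin{proof}[Proof of Theorem~\ref{t:main}]
The mean of $T$ is constant in time, so we may assume it is zero. Whichever
test function is given, choose the other so that $\xi+\eta=T$. Both lie in
$\W$. Put $h=\Delta^{-1}D\xi$. The equation for $T$ reads
$D\eta-f=\Delta(T-h)$, so the spatial integrals in the upper and lower bounds
are
\[
U=\|\nabla(T-\xi)\|^2+\|\nabla(T-h)\|^2,
\qquad
L=2(f,\xi)-\|\nabla\xi\|^2-\|\nabla h\|^2 .
\]
Expanding the squares gives
\begin{align*}
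U&=\|\nabla T\|^2+\|\nabla(\eta-h)\|^2-2(\nabla h,\nabla\xi),\\
U+L&=2\|\nabla T\|^2
+2\big[(f,\xi)-(\nabla T,\nabla\xi)-(\nabla h,\nabla T)\big].
\end{align*}
By Lemma~\ref{l:prod}, the last term of the first line is
$2(D\xi,\xi)=\ddt\|\xi\|^2$, and the bracket is
$(DT,\xi)+(D\xi,T)=\ddt(T,\xi)$. Since
$2(T,\xi)-\|\xi\|^2=\|T\|^2-\|\eta\|^2$, we obtain
\begin{equation}\label{e:id}
\begin{aligned}
U&=\|\nabla T\|^2+\|\nabla(\eta-h)\|^2+\ddt\|\xi\|^2,\\
L&=\|\nabla T\|^2-\|\nabla(\eta-h)\|^2+\ddt\big(\|T\|^2-\|\eta\|^2\big).
\end{aligned}
\end{equation}
Integrate in time and discard the squares of favorable sign:
\begin{equation}\label{e:finite}
\int_0^\tau L\dt-\|\eta(0)\|^2-\|T(\tau)\|^2
\le\int_0^\tau\|\nabla T\|^2\dt
\le\int_0^\tau U\dt+\|\xi(0)\|^2 .
\end{equation}
Dividing by $\tau|\Omega|$ and taking the limit superior proves the upper
bound. It proves the lower bound too, once we know that
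$\|T(\tau)\|^2=o(\tau)$. By Lemma~\ref{l:prod} and the inequalities of Young
and Poincar\'e,
\[
\ddt\|T\|^2=2(f,T)-2\|\nabla T\|^2
\le\frac{\|f\|_{-1}^2}{2(1-a)}-2a\lambda_1\|T\|^2 .
\]
Multiplying by $e^{2a\lambda_1t}$, integrating and using \eqref{e:hyp} gives
$\|T(\tau)\|^2=o(\tau)$.
\end{proof}

\subsection{Sharpness in the unsteady case}\label{s:sharp}

The bounds were shown in \cite{SFT} to be sharp for steady $\uu$ and $f$. For
the cooled disc, Tobasco \cite[\S2]{Tob} asked whether sharpness persists for
unsteady flows. In the insulated setting, \eqref{e:id} shows that it does, if
test functions are drawn from $\W$. The optimizers are those of the
symmetrization method \cite{DT,Tob}, with the adjoint equation solved backward
from $t=\infty$.

\begin{corollary}\label{c:sharp}
If \eqref{e:hyp} holds, there are $\xi,\eta\in\W$ for which both inequalities
in \eqref{e:main} are equalities.
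\end{corollary}

\begin{proof}
Take $T$ mean-free. It suffices to find $S\in\W$ with
\begin{equation}\label{e:adj}
-DS=\Delta S+f,\qquad\|S(\tau)\|^2=o(\tau).
\end{equation}
Indeed, $\xi=(T+S)/2$ and $\eta=(T-S)/2$ then satisfy $D\xi=\Delta\eta$. Hence
$\nabla(\eta-h)=0$ in \eqref{e:id}, and the time derivatives there average to
zero.

Hypothesis \eqref{e:hyp} implies
$\int_\tau^{\tau+1}\|f\|_{-1}^2\dt=o(\tau)$. Summing over unit intervals,
\[
F(\tau):=\int_\tau^\infty e^{-\lambda_1(t-\tau)}\|f\|_{-1}^2\dt=o(\tau).
\]
Let $P_n$ be the space of mean-free polynomials of degree at most $n$. Let
$S_n:[0,n]\to P_n$ solve the linear ordinary differential equation
\[
-(\partial_tS_n+\uu\cdot\nabla S_n,\psi)+(\nabla S_n,\nabla\psi)=(f,\psi)
\quad\text{for all }\psi\in P_n,\qquad S_n(n)=0,
\]
and extend it by zero to $t>n$. The equation also holds for constant $\psi$.
Choosing $\psi=S_n$ gives
$-\ddt\|S_n\|^2+\|\nabla S_n\|^2\le\|f\|_{-1}^2$, whence
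\[
\|S_n(\tau)\|^2\le F(\tau),\qquad
\int_0^\tau\|\nabla S_n\|^2\dt\le F(\tau)+\int_0^\tau\|f\|_{-1}^2\dt .
\]
A subsequence converges weakly in $L^2(0,\tau;H^1)$ for every $\tau$. Its
limit $S$ obeys $\|S\|^2\le F$ and solves the equation in \eqref{e:adj}
against every polynomial. So $S\in\W$ and \eqref{e:adj} holds.
\end{proof}

\section{Bounds on energy-constrained and buoyancy-driven flows}\label{s:app}

We now derive the \emph{a priori} scaling bounds, following the route of
\cite{SFT} with shorter algebra. In this section $f\in H^{-1}$ is steady and
nonzero, so \eqref{e:hyp} holds.

\subsection{Energy-constrained flows}

\begin{corollary}\label{c:energy}
Suppose $\langle|\uu|^2\rangle<\infty$. For every steady non-constant
$\xi\in H^1\cap L^\infty$,
\begin{equation}\label{e:energy}
\gradT\ge
\frac{\big(\fint_\Omega f\xi\big)^2}
{\fint_\Omega|\nabla\xi|^2+K^2\langle|\uu|^2\rangle},
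\qquad K=\|\xi\|_{L^\infty}.
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{e:div}, $(D\xi,\psi)=-\int_\Omega\xi\,\uu\cdot\nabla\psi$, so
$\|D\xi\|_{-1}\le K\|\uu\|$. Apply Theorem~\ref{t:main} to $s\xi$ and maximize
over $s\in\mathbb R$.
\end{proof}

\begin{remark}
As in \cite{SFT}, one may instead take
$K=C(\Omega)\|\xi\|_{\mathrm{BMO}(\Omega)}$. The div-curl theorem \cite{CLMS}
and Hardy--BMO duality \cite{FS} give
$|\int b\,\boldsymbol v\cdot\nabla\psi|\le
C\|b\|_{\mathrm{BMO}}\|\boldsymbol v\|_{L^2}\|\nabla\psi\|_{L^2}$ on
$\mathbb R^d$, for bounded $b$ and divergence-free $\boldsymbol v$. Apply this
after extending $\uu$ by zero, $\psi$ as a Sobolev function, and $\xi$ as a
bounded function with comparable BMO norm (extend by \cite{Jon}, then
truncate). Nothing else in this paper depends on this refinement.
\end{remark}

\subsection{Buoyancy-driven flows}

Let $\bg=\nabla\varphi$ with $\varphi\in H^1$ non-constant, and let $R>0$ be
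the flux-based Rayleigh number. The only consequence of the Boussinesq
momentum equation that we use is the energy inequality
\begin{equation}\label{e:mom}
\langle|\nabla\uu|^2\rangle\le R\langle T\bg\cdot\uu\rangle,
\end{equation}
where $\uu\in\Lloc(H^1)$ and $T\bg\cdot\uu$ is integrable over bounded time
intervals. Fix $\xi$ as in Corollary~\ref{c:energy} with $(f,\xi)\ne0$, and
set
\[
C_1=\Big(\fint_\Omega f\xi\Big)^2,\quad
C_2=\fint_\Omega|\nabla\xi|^2,\quad
C_3=\frac{K^2}{\lambda_1},\quad
m=\fint_\Omega f\varphi,\quad
G=\Big(\fint_\Omega|\bg|^2\Big)^{1/2}.
\]

\begin{corollary}\label{c:buoy}
Assume \eqref{e:mom}. If $m>0$, then $\gradT\ge m^2/G^2$. If $m\le0$, then
\[
\gradT\ge\min\left\{\frac{C_1}{2C_2+2C_3|m|R},\
\Big(\frac{C_1}{2C_3GR}\Big)^{2/3}\right\}.
\]
\end{corollary}

\begin{remark}
For large $R$, the first entry is the smaller when $m<0$, and the second when
$m=0$. These are the three regimes of \cite[Theorem~5.1]{SFT}.
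\end{remark}

\begin{proof}
Write $E=\gradT$, which is finite by the upper bound with $\eta=0$. Testing
\eqref{e:heat} with $\varphi$ gives
\[
\ddt(T,\varphi)=\int_\Omega T\bg\cdot\uu-(\nabla T,\bg)+(f,\varphi).
\]
To justify this, test with a truncation of $\varphi$, apply \eqref{e:div} to
its product with a truncation of $T$, and remove both truncations by dominated
convergence. The left side averages to zero, so \eqref{e:mom} yields
\[
0\le\langle|\nabla\uu|^2\rangle\le R\,(G\sqrt E-m).
\]
This settles the case $m>0$. Taking $\psi=x_i$ in \eqref{e:div} shows that
$\uu$ is mean-free, so $\lambda_1\|\uu\|^2\le\|\nabla\uu\|^2$. For $m\le0$,
\eqref{e:energy} now gives
\[
C_1\le(C_2+C_3|m|R)\,E+C_3GR\,E^{3/2}.
\]
One of the two terms on the right is at least $C_1/2$.
\end{proof}

\section{Conclusion}\label{s:end}

The upper and lower bounds of \cite{SFT} are exchanged by subtracting the test
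function from the temperature. Up to time derivatives, they miss the
dissipation by the same amount $\|D\xi-\Delta\eta\|_{-1}^2$. Discarding this
square proves the theorem, and making it vanish proves sharpness. Both steps
work for any square-integrable incompressible flow, without a pointwise bound
on the temperature.

The optimizers in Corollary~\ref{c:sharp} belong to $\W$, and we do not claim
that they lie in the class of test functions used in \cite{SFT}. Moreover,
sharpness here refers to optimizing the test functions for a given flow. It
does not decide whether solutions of the Boussinesq equations attain the rates
in Corollary~\ref{c:buoy}.

\end{document}
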